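\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{{\bf Proof.}}{\hfill\rule{2mm}{2mm}\medskip}

\def\Ex{{\bf E}}
\def\F{\mathbb{F}_2}

\title{\bf Cubic graphs of large girth have homomorphisms that cannot
be found locally.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that, for random regular graphs and for local algorithms,
every locally checkable coloring problem reduces to a homomorphism
problem with an arbitrarily small error. We deduce that there is a
graph $H$ such that every cubic graph of sufficiently large girth is
homomorphic to $H$, although every local algorithm for this problem
fails on a fixed proportion of the edges. The same is true in every
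degree $d\ge 3$.
\end{abstract}
{\sc Keywords:} homomorphism, cubic graph, random regular graph,
girth, local algorithm, factor of i.i.d.

\section{Introduction}
Apart from the $d$-regular tree $T_d$, all of our graphs are finite
and simple. Consider a mapping $\phi:V(G)\to V(H)$. An edge $uv$ of
$G$ is {\sf good} if $\phi(u)\phi(v)$ is an edge of $H$, and {\sf bad}
otherwise. Thus a {\sf homomorphism} is a mapping without bad edges.
We call $H$ a {\sf target} for degree $d$ if every $d$-regular graph
of sufficiently large girth is homomorphic to $H$. By Brooks' theorem
the triangle is a target for degree $3$. The pentagon problem of
Ne\v{s}et\v{r}il~\cite{nesetril} asks for more.

\begin{question}
\label{pentagon} Is $C_5$ a target for degree $3$?
\end{question}

The cycles $C_{11}$, $C_9$ and $C_7$ are not targets, by the results
of Kostochka, Ne\v{s}et\v{r}il and Smol\'{\i}kov\'a~\cite{KNS},
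Wanless and Wormald~\cite{WW}, and Hatami~\cite{hatami}, respectively.
The last two results come from random cubic graphs. On the positive
side, DeVos and \v{S}\'amal~\cite{DS} proved that the Clebsch graph is
a target, and fractional versions of the problem are studied
in~\cite{HZ,KKV,csoka}. These positive results rest on procedures
which inspect or change only a bounded part of the graph at a time.

This kind of procedure has a standard formalization. Assign
independent uniform labels from $[0,1]$ to the vertices. A {\sf local
algorithm} of radius $R$ colors each vertex by applying one fixed
measurable function, with finitely many values, to the isomorphism
type of the labeled rooted ball of radius $R$ around it. On a ball of
radius $s$ its output has the same distribution in $T_d$ as in any
$d$-regular graph of girth more than $2(R+s)+1$. We say that $H$ is
{\sf local} for degree $d$ if there are local algorithms with values
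in $V(H)$ for which the probability that a given edge of $T_d$ is bad
is arbitrarily small. A factor of i.i.d.\ can be approximated by local
algorithms, so $H$ is local whenever $T_d$ has a factor of i.i.d.\
homomorphism to $H$.

Cs\'oka and Vidny\'anszky~\cite{CV} ask which graphs admit such a
homomorphism. They remark that if $C_5$ does not, then this would
suggest a negative answer to Question~\ref{pentagon}. Backhausz and
Szegedy~\cite[Question~1]{BS} ask whether every structure which is
present in all regular graphs of large girth can be approximated by
local algorithms. For homomorphisms their question takes the following
form.

\begin{question}
\label{islocal} Is every target local?
\end{question}

The closest earlier results are those of Gamarnik and Sudan~\cite{GS}
and Rahman and Vir\'ag~\cite{RV}. They show that for large $d$ a
random $d$-regular graph has independent sets which are out of the
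reach of local algorithms, contrary to a conjecture of Hatami,
Lov\'asz and Szegedy~\cite{HLS}. Those independent sets are not known
to exist in every graph of large girth.

In this paper we answer Question~\ref{islocal} in the negative for
every $d\ge 3$, even for targets of arbitrarily large odd girth. So
local algorithms do not suffice for problems of the pentagon type, and
their failure does not imply the existence of a counterexample. We do
not settle Question~\ref{pentagon} itself.

The main difficulty is that a homomorphism may send several neighbors
of a vertex to the same place. For this reason it cannot directly
express a condition such as ``an odd number of my neighbors are red''.
Our main result overcomes this for all local conditions at once. We
construct graphs $H$ such that every homomorphism from a random
regular graph to $H$ is injective on almost all neighborhoods. The
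vertices of $H$ are labeled balls, as in the constructions of
H\"aggkvist and Hell~\cite{HH} and Linial~\cite{linial}.

We use the uniform distribution on $d$-regular graphs with $n$
vertices ($dn$ even), and write {\sf a.s.} for ``with probability
tending to $1$''. Recall the pairing model, in which $dn$ points,
divided into $n$ cells of size $d$, are matched at random. An event
which holds a.s.\ in this model also holds a.s.\ for the uniform
distribution. Moreover, for each fixed $g$ the probability that the
girth is at least $g$ is bounded away from zero for large $n$
(see~\cite{wormald} for both facts).

Section~2 contains the reduction from local conditions to
homomorphisms. In Section~3 we apply it to Question~\ref{islocal}, and
we list some questions that remain.

\section{Main result}

Fix $d\ge 3$. A {\sf rule} $\Pi$ of radius $s\ge 1$ consists of a
finite set $\Sigma$ of colors and a family of $\Sigma$-colorings of
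the ball of radius $s$ in $T_d$, which is closed under the
automorphisms of the ball. A coloring of a $d$-regular graph of girth
more than $2s+1$ {\sf satisfies $\Pi$ at $v$} if the colored ball of
radius $s$ around $v$ belongs to this family. We will often use the
fact that a ball of radius $j$ has at most $d^{j+1}$ vertices.

\begin{lemma}
\label{random} For every $0<\eta\le 1$ there is
$0<\delta(\eta)\le 1/2$ such that a random $d$-regular graph on $n$
vertices a.s.\ has the following properties.
\begin{itemize}
\item[(a)] All the eigenvalues of its adjacency matrix, except one
copy of $d$, have absolute value at most $0.95d$.
\item[(b)] Every set $S$ of at most $\delta(\eta)n$ vertices spans at
most $(1+\eta)|S|$ edges.
\end{itemize}
\end{lemma}
\begin{proof}
By Friedman's theorem~\cite{friedman}, for any fixed $\xi>0$ these
eigenvalues a.s.\ have absolute value at most $2\sqrt{d-1}+\xi$. This
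gives (a).

Part (b) is a standard computation in the pairing model. Fix a set of
$k\le n/2$ cells, and let $m=\lceil(1+\eta)k\rceil$. We may assume that
$2m\le dk$. There are at most $2^{dk}(dk)^m$ ways to choose $m$
disjoint pairs of points in these cells, and each choice occurs with
probability at most $(dn/2)^{-m}$. So the expected number of sets of
size $k$ that violate (b) is at most
$$\left(\frac{en}{k}\right)^k2^{dk}\left(\frac{2k}{n}\right)^{(1+\eta)k}
\le\left(e2^{d+2}\left(\frac kn\right)^{\eta}\right)^k.$$
Choose $\delta$ with $e2^{d+2}\delta^\eta\le 1/2$. For $k\le\delta n$
this bound is at most $2^{-k}$, and for each fixed $k$ it tends to
zero. Hence its sum over $1\le k\le\delta n$ is $o(1)$.
\end{proof}

We call a $d$-regular graph {\sf $\eta$-typical} if it satisfies (a)
and (b). By the facts recalled in the introduction, for every $\eta$
and $g$ there are arbitrarily large $\eta$-typical graphs of girth at
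least $g$.

Next we construct the graph $H$. Let $\Pi$ be a rule of radius $s$,
and let $r\ge\max(s,2)$. The numbers $1,\ldots,d^{2r+1}$ are called
{\sf names}. A {\sf chart} is a rooted $\Sigma$-colored tree $B$ such
that
\begin{itemize}
\item the vertices of $B$ are distinct names;
\item $B$ is isomorphic, as a rooted tree, to the ball of radius $r$
in $T_d$;
\item the coloring of $B$ satisfies $\Pi$ at the root.
\end{itemize}
The {\sf depth} of a name in $B$ is its distance from the root, and it
is infinite if the name does not occur in $B$. The $d$ names of depth
$1$ are the {\sf ports} of $B$. The {\sf branch} of a port consists of
the port and its descendants.

The vertices of $H=H(\Pi,r)$ are the charts. Two charts $B$ and $B'$
with roots $a$ and $a'$ are adjacent if $a'$ is a port of $B$, $a$ is
a port of $B'$, and for each $w\in\{a,a'\}$ the ball of radius $r-1$
around $w$ is the same colored tree in $B$ as in $B'$. Finally, let
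$c(B)\in\Sigma$ be the color of the root of $B$.

\begin{lemma}
\label{depth} The graph $H$ has the following properties.
\begin{itemize}
\item[(a)] Let $B$ and $B'$ be adjacent, and let $w$ have depth
$j\le r-1$ in $B$. If $w$ is in the branch of $B$ whose port is the
root of $B'$, then $w$ has depth $j-1$ in $B'$. Otherwise it has depth
$j+1$ in $B'$.
\item[(b)] If a name has the same depth $j$ in $B$ and in $B'$, and
$j+h+1\le r$, then there is no walk of length $2h+1$ from $B$ to $B'$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a), the path from the root of $B$ to $w$ is also a path in the
tree $B'$, and the two roots are adjacent in $B'$. This gives the
stated depths. For (b), suppose that $B_0,\ldots,B_{2h+1}$ is such a
walk. Applying (a) repeatedly from $B_0$, we see that the depth of the
name in $B_{h+1}$ is finite and congruent to $j+h+1$ modulo $2$.
Starting from $B_{2h+1}$ instead, we see that it is congruent to
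$j+h$, a contradiction.
\end{proof}

\begin{theorem}
\label{main} Let $\Pi$ be a rule, $0<\epsilon\le 1$, and $k\ge 1$.
There are a graph $H$ with no odd cycle of length at most $k$, a
mapping $c:V(H)\to\Sigma$, and constants $g,\eta,\gamma>0$ such that
the following hold for every $d$-regular graph $G$ on $n$ vertices
with girth at least $g$.
\begin{itemize}
\item[(i)] If some coloring of $G$ satisfies $\Pi$ at every vertex,
then $G$ is homomorphic to $H$.
\item[(ii)] If $G$ is $\eta$-typical and $\phi:V(G)\to V(H)$ has at
most $\gamma n$ bad edges, then $c\circ\phi$ satisfies $\Pi$ at all
but at most $\epsilon n$ vertices.
\end{itemize}
\end{theorem}
\begin{proof}
Let $s$ be the radius of $\Pi$. Choose an integer $i\ge 1$ and a
number $0<\eta\le 1$, and put $\delta=\delta(\eta)$. Then choose an odd
integer $\ell\geq 1$ and a number $\gamma>0$. We make these choices so
that
\begin{equation}
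\label{choice}
(d-1)^{1-i}+3d\eta+4\gamma\le\frac{\epsilon}{d^s}
\qquad\mbox{and}\qquad
0.95^{\ell}+\sqrt{\ell\gamma}\le\frac{\delta}{i+1}.
\end{equation}
Let $r=\max(i+\ell,s,k)$, $H=H(\Pi,r)$, and $g=2r+2$.
Lemma~\ref{depth}(b) with $B=B'$ and $j=0$ shows that $H$ has no odd
cycle of length at most $2r-1$.

To prove (i), assign names to the vertices of $G$ greedily, so that
distinct vertices at distance at most $2r$ receive distinct names. Map
each vertex to the named and colored ball of radius $r$ around it.
This ball is a chart, and adjacent vertices are mapped to adjacent
charts.

We turn to (ii). Let $\rho(v)$ be the root of $\phi(v)$. Call $v$ {\sf
faithful} if every port of $\phi(v)$ is equal to $\rho(u)$ for some
good edge $uv$. In that case all the $d$ edges at $v$ are good, and
$\rho$ maps the neighbors of $v$ bijectively onto the ports of
$\phi(v)$. We will bound the number $f$ of vertices that are not
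faithful by counting edges in the sets
$$U_w=\{v\in V(G):\mbox{$w$ has depth at most $i$ in $\phi(v)$}\},$$
where $w$ ranges over the names.

First we show that these sets are small. Fix $w$ and $0\le j\le i$,
and let $S$ be the set of vertices $v$ for which $w$ has depth exactly
$j$ in $\phi(v)$. Write $|S|=\sigma n$. Decompose the indicator vector
of $S$ into a constant vector and a vector orthogonal to the
constants. By Lemma~\ref{random}(a), the number of walks of length
$\ell$ in $G$ which start and end in $S$ is at least
$$d^{\ell}n\left(\sigma^2-0.95^{\ell}\sigma\right).$$
By Lemma~\ref{depth}(b) each of these walks contains a bad edge. At
most $2\gamma n\,\ell d^{\ell-1}$ walks of length $\ell$ contain a bad
edge, so $\sigma^2\le 0.95^{\ell}\sigma+\ell\gamma$. It follows that
$\sigma\le 0.95^{\ell}+\sqrt{\ell\gamma}$. Summing over $j$ and
using~(\ref{choice}), we obtain
\begin{equation}
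\label{small} |U_w|\le\delta n.
\end{equation}

Now put
$$p=(d-1)^{i-1}\qquad\mbox{and}\qquad q=1+(d-1)+\ldots+(d-1)^{i-1},$$
so that $q\le 2p$. Each vertex of $G$ belongs to exactly $1+dq$ of the
sets $U_w$. Consider a good edge $uv$. By Lemma~\ref{depth}(a), the
names which have depth at most $i$ in both $\phi(u)$ and $\phi(v)$ are
those of depth at most $i-1$ in $\phi(v)$, together with those of
depth $i$ in the branch of $\rho(u)$. There are exactly $2q$ of them.
So if $e_w$ is the number of good edges inside $U_w$, then
\begin{equation}
\label{edges} \sum_w e_w\ge 2q\left(\frac{dn}{2}-\gamma n\right).
\end{equation}

Let $W_w\subseteq U_w$ be the set of endpoints of these $e_w$ edges.
Suppose that $v$ is not faithful, and choose a port of $\phi(v)$ which
is not equal to $\rho(u)$ for any good edge $uv$. The branch of this
port contains $p$ names $w$ of depth $i$. By Lemma~\ref{depth}(a),
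each of them has depth $i+1$ in $\phi(u)$ for every good edge $uv$.
Hence $v\in U_w\setminus W_w$ for these $p$ names, and
\begin{equation}
\label{vertices} \sum_w|W_w|\le(1+dq)n-pf.
\end{equation}
By~(\ref{small}) and Lemma~\ref{random}(b) we have
$e_w\le(1+\eta)|W_w|$. Together with~(\ref{edges})
and~(\ref{vertices}) this gives
$$dqn-2q\gamma n\le(1+\eta)\big((1+dq)n-pf\big).$$
The two terms $dqn$ cancel, and we are left with
$pf\le n+\eta(1+dq)n+2q\gamma n$. Since $1+dq\le 3dp$ and $2q\le 4p$,
we conclude from~(\ref{choice}) that
$$f\le\left((d-1)^{1-i}+3d\eta+4\gamma\right)n\le\frac{\epsilon n}{d^s}.$$

Therefore all but at most $\epsilon n$ vertices $v$ have the property
that every vertex within distance $s-1$ of $v$ is faithful. Fix such a
vertex $v$, and let $u$ be at distance $j\le s$ from it. The edges of
the path from $v$ to $u$ are good. By induction on $j$ and the
definition of adjacency in $H$, the name $\rho(u)$ has depth at most
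$j$ in $\phi(v)$, and the colored ball of radius $r-j$ around it is
the same in $\phi(u)$ as in $\phi(v)$. In particular $c(\phi(u))$ is
the color of $\rho(u)$ in $\phi(v)$. If $j<s$, then $u$ is faithful,
so $\rho$ maps its neighbors bijectively onto the neighbors of
$\rho(u)$ in $\phi(v)$. Thus $\rho$ is a color-preserving isomorphism
from the ball of radius $s$ around $v$ to the ball of radius $s$
around the root of $\phi(v)$. The latter satisfies $\Pi$, by the
definition of a chart.
\end{proof}

Part (ii) applies a.s.\ to a random $d$-regular graph of girth at
least $g$. Because a local algorithm behaves in the same way on all
graphs of large girth, it also has the following consequence.

\begin{corollary}
\label{transfer} In the setting of Theorem~\ref{main}, let $\phi$ be a
local algorithm with values in $V(H)$ for which an edge of $T_d$ is
bad with probability at most $2\epsilon\gamma/d$. Then the local
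algorithm $c\circ\phi$ violates $\Pi$ at a given vertex with
probability at most $2\epsilon$.
\end{corollary}
\begin{proof}
Run $\phi$ on an $\eta$-typical graph of sufficiently large girth. The
expected number of bad edges is at most $\epsilon\gamma n$, so with
probability at least $1-\epsilon$ there are at most $\gamma n$ of
them. By Theorem~\ref{main}(ii), the expected number of vertices at
which $\Pi$ is violated is at most $2\epsilon n$.
\end{proof}

\section{Applications to graphs of large girth}

In view of Theorem~\ref{main}, to answer Question~\ref{islocal} it is
enough to find a rule which can be satisfied on every regular graph of
large girth, but not by local algorithms. We obtain one from parity.
For $x:V(G)\to\F$, call an edge {\sf cut} if its ends have different
values, and let
$$Lx(v)=\sum_{u\sim v}\big(x(u)+x(v)\big)\in\F$$
be the parity of the number of cut edges at $v$. We write $|x|$ for
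the size of the support of $x$. The next lemma is a theorem of Gallai
(see~\cite[Problem~5.17]{lovasz}), and we include its well-known
proof.

\begin{lemma}
\label{gallai} Every graph has a coloring $x$ such that
$Lx(v)\equiv\deg(v)\pmod 2$ for every vertex $v$.
\end{lemma}
\begin{proof}
The matrix $L$ is symmetric, and its diagonal is the vector of the
degrees. If $Ly=0$, then $0=y^{T}Ly=\sum_v\deg(v)y(v)$. So the vector
of the degrees is orthogonal to the kernel of $L$, and hence it lies
in the image of $L$.
\end{proof}

In contrast, the only solutions of such equations which can be found
locally are nearly constant. The proof combines the unique neighbor
argument for expander codes~\cite{SS} with the interpolation argument
of Gamarnik and Sudan~\cite{GS}. Put $\kappa=\delta(1/10)/d$.

\begin{lemma}
\label{constant} Let $\beta\in\F$ and $0\le\epsilon<\kappa/8$. Suppose
that $x$ is a local algorithm with values in $\F$ such that
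$\Pr[Lx(v)\ne\beta]\le\epsilon$ on $T_d$. Then a given edge is cut
with probability at most $8\epsilon$.
\end{lemma}
\begin{proof}
Let $G$ be a $(1/10)$-typical graph on $n$ vertices. We claim that for
every $y:V(G)\to\F$,
\begin{equation}
\label{gap} |y|\le\kappa n\quad\Longrightarrow\quad|y|\le 2|Ly|.
\end{equation}
Let $D$ be the support of $y$. Among the vertices outside $D$, let $Y$
be the set of those with exactly one neighbor in $D$, and $Z$ the set
of those with at least two. Then $|Y|\le|Ly|$. Write $e(\cdot)$ for
the number of edges inside a set or between two sets. We have
$d|D|=2e(D)+e(D,Z)+|Y|$ and $e(D,Z)\ge 2|Z|$, so
$$e(D\cup Z)\ge e(D)+e(D,Z)\ge\frac{d|D|-|Y|}{2}+|Z|.$$
Also $|D\cup Z|\le(1+d/2)|D|\le\delta(1/10)n$. Hence by
Lemma~\ref{random}(b),
$$e(D\cup Z)\le|D|+|Z|+\frac{d+2}{20}|D|.$$
It follows that $|Y|\ge\left(d-2-\frac{d+2}{10}\right)|D|\ge|D|/2$,
which proves~(\ref{gap}).

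Let $R$ be the radius of $x$. Take three independent uniform labelings
$\omega$, $\omega'$ and $\tau$. For $0\le t\le 1$, let $x_t$ be the
output of the algorithm when the label of each vertex $u$ is
$\omega'(u)$ if $\tau(u)<t$, and $\omega(u)$ otherwise. Put
$y_t=x_0+x_t$, and let $F(t)=\Pr[y_t(v)=1]$ on $T_d$. Then $F(0)=0$
and $|F(t)-F(t')|\le d^{R+1}|t-t'|$. Moreover $F(1)=2\pi(1-\pi)$,
where $\pi=\Pr[x(v)=1]$.

Suppose that $F(t)\le\kappa/2$, and run this process on a
$(1/10)$-typical graph of girth more than $2R+3$. Then
$\Ex|y_t|=F(t)n$ and $\Ex|Ly_t|\le 2\epsilon n$. The values of $y_t$
at two vertices of distance more than $2R$ are independent, so the
variance of $|y_t|$ is at most $d^{2R+1}n$. By Chebyshev's inequality,
$\Pr[|y_t|>\kappa n]=O(1/n)$. Now~(\ref{gap}) gives
$F(t)n\le 4\epsilon n+O(1)$. Since $n$ can be arbitrarily large,
$F(t)\le 4\epsilon$.

Thus the continuous function $F$ takes no value in the nonempty
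interval $(4\epsilon,\kappa/2]$. Therefore
$\min(\pi,1-\pi)\le F(1)\le 4\epsilon$. At least one end of a cut edge
has the less likely value, and the lemma follows.
\end{proof}

\begin{lemma}
\label{rule} There are a rule $\Pi$ and $\epsilon_0>0$ such that every
$d$-regular graph of sufficiently large girth has a coloring which
satisfies $\Pi$ at every vertex, while every local algorithm violates
$\Pi$ at a given vertex of $T_d$ with probability at least
$\epsilon_0$.
\end{lemma}
\begin{proof}
If $d$ is odd, take the rule $Lx(v)=1$. It can always be satisfied, by
Lemma~\ref{gallai}. Suppose that a local algorithm violates it with
probability $\epsilon<\kappa/8$. Every vertex that satisfies the rule
is incident with a cut edge, so Lemma~\ref{constant} gives
$1-\epsilon\le 8d\epsilon$. This bounds $\epsilon$ from below.

If $d$ is even, then the constant colorings solve the equations of
Lemma~\ref{gallai}, and we have to exclude them. Fix an integer
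$m\ge\max(16d,32/\kappa)$. A color now consists of a value $x(v)\in\F$
and of the information whether $v$ is {\sf marked}. The rule at $v$
has radius $2m+1$, and it requires the following.
\begin{itemize}
\item If $v$ is not marked, then $Lx(v)=0$.
\item If $v$ is marked, then a path of $m$ cut edges starts at $v$,
and at most one other marked vertex is within distance $2m$ of $v$.
\item Some vertex within distance $2m+1$ of $v$ is marked.
\end{itemize}

Let $G$ have girth more than $4m+3$. Take a maximal set $M$ of edges
such that the ends of distinct edges of $M$ are at distance more than
$2m$, and mark these ends. Apply Lemma~\ref{gallai} to $G-M$. In
$G-M$, the marked vertices are incident with an odd number of cut
edges, and the other vertices with an even number. Start at a marked
vertex and follow cut edges of $G-M$ without backtracking. By the
choice of $M$ and the girth, no marked vertex is met in the first $m$
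steps, so the path can be continued to length $m$. The remaining
requirements follow directly from the choice of $M$.

Now suppose that a local algorithm violates the rule with probability
$\epsilon<\kappa/16$. Call a vertex {\sf sound} if it is marked and
satisfies the rule, and let $\mu$ be the probability of this event. A
ball of radius $m$ has at least $m$ vertices, and at most two of them
are sound. So $\mu\le 2/m\le\kappa/16$. We also have
$\Pr[Lx(v)\ne 0]\le\mu+\epsilon$. Hence by Lemma~\ref{constant} an
edge is cut with probability at most $8(\mu+\epsilon)$.

Run the algorithm on a $d$-regular graph with $n$ vertices and
sufficiently large girth. Choose a path of $m$ cut edges from each
sound vertex. An edge belongs to at most two of these paths, since
their initial vertices are within distance $m$ of both of its ends.
Taking expectations, we get
$$\frac{m\mu n}{2}\le\frac{dn}{2}\cdot 8(\mu+\epsilon),$$
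and so $\mu\le\epsilon$. Thus a vertex is marked with probability at
most $2\epsilon$. The third requirement now gives
$1-\epsilon\le 2d^{2m+2}\epsilon$, which again bounds $\epsilon$ from
below.
\end{proof}

\begin{theorem}
\label{nonlocal} For every $d\ge 3$ and every $k$, there are a graph
$H$ with no odd cycle of length at most $k$ and a constant
$\gamma_0>0$ with the following properties.
\begin{itemize}
\item[(i)] Every $d$-regular graph of sufficiently large girth is
homomorphic to $H$.
\item[(ii)] For every local algorithm with values in $V(H)$, of any
radius, a given edge of $T_d$ is bad with probability at least
$\gamma_0$.
\end{itemize}
In particular $T_d$ has no factor of i.i.d.\ homomorphism to $H$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{main} to the rule of Lemma~\ref{rule}, with
$\epsilon=\epsilon_0/3$. Then (i) follows from Theorem~\ref{main}(i),
and (ii) follows from Corollary~\ref{transfer} with
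$\gamma_0=2\epsilon\gamma/d$.
\end{proof}

The homomorphisms in (i) can be found in polynomial time, by Gaussian
elimination. On the other hand, $\gamma_0$ does not depend on the
radius. So a randomized distributed algorithm leaves a fixed
proportion of bad edges in expectation, unless its number of rounds is
about half of the girth or more.

Such targets are found below every target in the homomorphism order.

\begin{corollary}
\label{below} For every target $H_0$ there is a target which is
homomorphic to $H_0$ and is not local.
\end{corollary}
\begin{proof}
Take the categorical product $H\times H_0$, where $H$ is given by
Theorem~\ref{nonlocal}. A graph which is homomorphic to both factors
is homomorphic to the product. The projections to the factors are
homomorphisms, so if the product were local, then $H$ would be local.
\end{proof}

For degree $3$ we may take $H_0$ to be the triangle or the Clebsch
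graph. If the answer to Question~\ref{pentagon} is positive, then we
may also take $H_0=C_5$. Our targets are very large, and it would be
interesting to have a familiar example.

\begin{question}
Is there a degree $d$ for which some complete graph or circular clique
is a target but is not local?
\end{question}

Theorem~\ref{nonlocal} shows that the usual method for proving that a
graph is a target is incomplete. We do not decide whether the same is
true of the method of~\cite{WW,hatami} for proving that a graph is not
a target. The following is the homomorphism form of the second part of
the question of Backhausz and Szegedy.

\begin{question}
Suppose that for some $g$, a random cubic graph of girth at least $g$
is a.s.\ homomorphic to $H$. Must $H$ be a target for degree $3$?
\end{question}

\end{document}
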